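\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[A short proof of Kionke's lower bound]
 {A short proof of Kionke's lower bound for cohomology growth in $p$-adic analytic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\providecommand{\bbZ}{\mathbb{Z}}
\providecommand{\bbF}{\mathbb{F}}
\providecommand{\up}[1]{{}^{#1}}
\providecommand{\br}{b_{\geq r}}

\begin{document}
\begin{abstract}
 Kionke proved that lower bounds for the growth of mod-$\ell$ Betti numbers in a
 $p$-adic analytic tower pass from the fixed point group of a finite $\ell$-group of
 automorphisms to the ambient group. We give a short proof of this theorem from
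 textbook facts. It needs neither non-abelian cohomology nor Adem's description of
 fixed point sets, and it replaces the structure theory of coprime actions on uniform
 groups by the uniqueness of $p$-th roots. As a result, the assumption $\ell \neq p$
 can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about an infinite group is to determine how fast Betti numbers grow
along a chain of finite index subgroups. For rational coefficients the linear term is
governed by L\"uck's approximation theorem \cite{Lueck}. In $p$-adic analytic towers
there are finer upper bounds, due to Calegari--Emerton \cite{CE} and
Bergeron--Linnell--L\"uck--Sauer \cite{BLLS}. In the opposite direction, Kionke
\cite{Kionke} found a general way to produce lower bounds from finite groups of
automorphisms. The purpose of this note is to give a simpler proof of his main theorem.

In what follows $p$ and $\ell$ are prime numbers, which are allowed to be equal.

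\subsection{The main result}
Let $G$ be a compact $p$-adic analytic group of positive dimension, let $\Theta$ be a
finite $\ell$-group of continuous automorphisms of $G$, and let $\Gamma \subseteq G$ be
a dense $\Theta$-stable subgroup. Let $U$ be any uniform pro-$p$ subgroup of $G$ which
is open, normal and $\Theta$-stable. Its lower $p$-series
$U = P_1(U) \supseteq P_2(U) \supseteq \cdots$ cuts out the \emph{$p$-adic analytic tower}
\begin{equation*}
   \Gamma_n := \Gamma \cap P_n(U)
\end{equation*}
of $\Theta$-stable normal subgroups of finite index in $\Gamma$.

Our only finiteness assumption is that \emph{$\Gamma_1$ has finite cohomological
dimension}. In \cite{Kionke} the group $\Gamma$ is of type (VFP), that is, its
torsion-free subgroups of finite index are of type (FP). This implies our assumption,
because uniform groups are torsion-free.

\begin{theorem}\label{thm:main}
   Let $r \geq 0$ be an integer, let $\alpha \in [0,1]$ and let
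   $\lambda \in [0,\dim(G^\Theta)]$. Put
   $d = \frac{\dim(G^\Theta)-\lambda}{\dim(G)}$. If
   \begin{equation}\label{eq:hyp}
       \sum_{i=r}^\infty \dim_{\bbF_\ell} H^i(\Gamma^\Theta_n, \bbF_\ell) \gg
       \Bigl(\frac{[\Gamma^\Theta : \Gamma^\Theta_n]}{p^{(n-1)\lambda}}\Bigr)^\alpha
   \end{equation}
   as $n \to \infty$, then
   \begin{equation*}
       \sum_{i=r}^\infty \dim_{\bbF_\ell} H^i(\Gamma_n, \bbF_\ell)
       \gg [\Gamma : \Gamma_n]^{d\alpha}.
   \end{equation*}
   If $\Gamma^\Theta$ is finite, then \eqref{eq:hyp} holds with $r=0$, $\alpha=1$ and
   $\lambda=0$.
\end{theorem}

For $\ell \neq p$ and $\Gamma$ of type (VFP) this is \cite[Thm.~1]{Kionke}.

The idea of our proof is to keep the group $\Gamma_1$ fixed and to move the tower into
the coefficients. Put $Q_n = \Gamma_1/\Gamma_n$ and write $\br$ for the sum of the
mod-$\ell$ Betti numbers in degrees at least $r$. Then
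\begin{equation}\label{eq:key}
   \br(\Gamma_n) = \br(\Gamma_1, \bbF_\ell[Q_n])
   \geq \br(\Gamma_1^\Theta, \bbF_\ell[Q_n^\Theta])
   = \frac{|Q_n^\Theta|}{[\Gamma_1^\Theta:\Gamma_n^\Theta]}\, \br(\Gamma_n^\Theta).
\end{equation}
Both equalities are Shapiro's lemma, and the middle step is a Smith inequality for
permutation modules. It remains to see that $|Q_n^\Theta| \gg p^{n\dim(G^\Theta)}$.
This holds because $p$-th roots in a uniform group are unique, so that a root of a
fixed element is fixed.

Section~\ref{sec:application} illustrates the case $\ell = p$ and is not used later.
The estimate for $|Q_n^\Theta|$ is proved in Section~\ref{sec:uniform}, and the Smith
inequality and the theorem in Section~\ref{sec:proof}.

\subsection{Smith theory and permutation coefficients}
Kionke observed in \cite[\S 1.2]{Kionke} that the Smith inequality fails for
non-constant coefficients if the same module is used on both sides. The point of
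\eqref{eq:key} is that fixed points are taken in the basis of the module as well as in
the group. A variant of his example shows the difference. Let $\bbZ$ act on
$S = \bbZ/3\bbZ$ by translations and let $\Theta = \{\pm 1\}$ act on $\bbZ$ and $S$ by
multiplication. The total dimension of $H_*(\bbZ,\bbF_2[S])$ is $2$. For the trivial
group $\bbZ^\Theta$ one gets $3$ with coefficients $\bbF_2[S]$, but $1$ with
coefficients $\bbF_2[S^\Theta]$.

\subsection{Further comments}
The only earlier proof known to us is the one in \cite{Kionke}. It has three parts.
The first is Adem's theorem \cite[Thm.~3.3]{Adem}, which bounds the cohomology of
$\Gamma_n$ from below by a sum over the non-abelian cohomology set
$H^1(\Theta,\Gamma_n)$; for $r>0$ its proof has to be modified. The second is a study
of the kernel of $H^1(\Theta,\Gamma_n) \to H^1(\Theta,\Gamma_1)$ and of the associated
twisted actions. The third, \cite[\S 3]{Kionke}, shows that $H^1(\Theta,-)$ is trivial
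on pro-$p$ groups and that $U^\Theta$ is uniform with lower $p$-series $P_n(U)^\Theta$.
This part depends on $\ell \neq p$. Here the first two parts, including the results
quoted from Adem and Floyd, are replaced by Lemma~\ref{lem:floyd} and
Proposition~\ref{prop:smith}, and the third by Lemma~\ref{lem:count}. No result of
\cite{Adem} or \cite{Kionke} is used.

Several ideas are borrowed. The strategy of combining Smith theory with a count of
fixed points in $Q_n$ is Kionke's. The inequality between the outer terms of
\eqref{eq:key} and the concluding estimate both occur in his proof.
Lemma~\ref{lem:floyd} is due to Floyd \cite{Floyd}, and we include the classical
argument (cf.~\cite[Ch.~III]{Bredon}). The product space in
Proposition~\ref{prop:smith} is Serre's coinduction construction (see \cite{Serre} and
\cite[VIII.3]{Brown}), which also underlies Adem's theorem (cf.~\cite{AdemDavis}). Of
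the decomposition of fixed point sets used by Rohlfs \cite{Rohlfs} and Adem we need
only the untwisted piece, which in this space comes from the diagonal. Treumann and
Venkatesh \cite{TV} likewise work with only those fixed components of a locally
symmetric space which come from the fixed point group. They also relate Smith theory
to the Brauer homomorphism, of which the passage from $\bbF_\ell[S]$ to
$\bbF_\ell[S^\Theta]$ is the basic instance.

\subsection{Notation and Conventions}
We write $a_n \gg a'_n$ if there is $c>0$ such that $a_n \geq c\,a'_n$ for all large
$n$. Homology has coefficients in $\bbF_\ell$ unless a module is specified. For a
chain complex, a space or a group we put
\begin{equation*}
   b_i = \dim_{\bbF_\ell} H_i \quad\text{ and }\quad \br = \sum_{i \geq r} b_i,
\end{equation*}
with values in $\{0,1,2,\dots,\infty\}$. Since $H^i(-,\bbF_\ell)$ is the dual of
$H_i(-,\bbF_\ell)$, the sums in Theorem~\ref{thm:main} are $\br(\Gamma_n^\Theta)$ and
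$\br(\Gamma_n)$.

A \emph{space} is a simplicial set. Thus products, quotients and fixed points are
formed degree by degree, and group actions respect the order of the vertices of a
simplex. The chain complex $C(X)$ has the non-degenerate simplices of $X$ as an
$\bbF_\ell$-basis.

Apart from Shapiro's lemma $H_*(A,\bbF_\ell[A/B]) \cong H_*(B,\bbF_\ell)$ for groups
$B \subseteq A$ (see \cite[III.6.2]{Brown}), the proof quotes three standard facts.
\begin{enumerate}
 \item[(A)] If $V$ is a uniform pro-$p$ group and $n \geq 1$, then
   $[V:P_n(V)] = p^{(n-1)\dim(V)}$, and $x \mapsto x^{p^{n-1}}$ is a bijection from $V$
   onto $P_n(V)$ \cite[4.1, 4.7, 4.10]{DDMS}.
 \item[(B)] A closed subgroup of a compact $p$-adic analytic group is $p$-adic
   analytic, and it has an open normal uniform subgroup of the same dimension
   \cite[8.34, 8.36, 9.6]{DDMS}.
 \item[(C)] A group $\Lambda$ of finite cohomological dimension acts freely on a
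   contractible finite dimensional space. Indeed, there is a finite dimensional
   $K(\Lambda,1)$ by \cite[VIII.7.1]{Brown}, which can be taken to be a simplicial
   complex by \cite[Thm.~2C.5]{Hatcher}. Order its vertices and pass to the universal
   cover.
\end{enumerate}

\section{An application to arithmetic groups}\label{sec:application}
Applications of Theorem~\ref{thm:main} to base change and to split groups are given in
\cite[\S 2]{Kionke}. We add one example with $\ell = p$. It is modelled on
\cite[Example~1]{Kionke}, where the level has to be odd.

\begin{example}
  Let $m \geq 2$ and $p = \ell = 2$. Take $\Gamma = \SL_{2m}(\bbZ)$ and
  $G = \SL_{2m}(\bbZ_2)$, and let $U$ be the kernel of reduction modulo $4$. Then
  $\Gamma_n$ is the principal congruence subgroup modulo $2^{n+1}$. Let $\Theta$ be
  generated by the involution whose fixed point group is $\Symp_{2m}$. The Euler
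  characteristic $\chi(\Gamma_1^\Theta)$ is non-zero by Harder's formula
  \cite{Harder}, and
  \begin{equation*}
     b_{\geq 0}(\Gamma_n^\Theta) \geq |\chi(\Gamma_n^\Theta)|
     = |\chi(\Gamma_1^\Theta)|\,[\Gamma_1^\Theta:\Gamma_n^\Theta].
  \end{equation*}
  So \eqref{eq:hyp} holds with $r = 0$, $\alpha = 1$ and $\lambda = 0$. As
  $\dim(G^\Theta) = m(2m+1)$ and $\dim(G) = 4m^2-1$, we obtain
  \begin{equation*}
     \sum_{i=0}^\infty \dim_{\bbF_2} H^i(\Gamma_n,\bbF_2)
     \gg [\Gamma:\Gamma_n]^{\frac{m}{2m-1}}.
  \end{equation*}
\end{example}

\section{Uniform pro-$p$ groups and fixed points}\label{sec:uniform}

\begin{lemma}\label{lem:count}
  Let $\Theta$ be a group of continuous automorphisms of a uniform pro-$p$ group $U$.
  Then
  \begin{equation*}
     \bigl|\bigl(U/P_n(U)\bigr)^\Theta\bigr| \gg p^{(n-1)\dim(U^\Theta)}.
  \end{equation*}
\end{lemma}
\begin{proof}
  By (B) the closed subgroup $H = U^\Theta$ has an open normal uniform subgroup $V$,
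  say of index $p^c$. Let $n > c$ and $h \in H \cap P_n(U)$. By (A) there is a unique
  $x \in U$ with $x^{p^{n-1}} = h$, and uniqueness forces $x \in H$. Hence
  $x^{p^c} \in V$, and so $h \in P_{n-c}(V)$. The image of $H$ in $U/P_n(U)$ consists
  of fixed points, and its order is
  \begin{equation*}
     [H : H \cap P_n(U)] \geq [V : P_{n-c}(V)] = p^{(n-c-1)\dim(H)}. \qedhere
  \end{equation*}
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{lemma}[Floyd]\label{lem:floyd}
  If a finite $\ell$-group $\Theta$ acts on a finite dimensional space $X$, then
  $\br(X) \geq \br(X^\Theta)$ for all $r \geq 0$.
\end{lemma}
\begin{proof}
  We have $X^\Theta = (X^N)^{\Theta/N}$ for every normal subgroup $N$ of $\Theta$. By
  induction we may therefore assume that $\Theta = \langle\sigma\rangle$ has order
  $\ell$. Then $\bbF_\ell[\Theta] = \bbF_\ell[\tau]/(\tau^\ell)$ with
  $\tau = \sigma - 1$. In each degree $C = C(X)$ is the direct sum of
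  $C' = C(X^\Theta)$ and a free $\bbF_\ell[\Theta]$-module. Hence the kernels of $\tau$
  and $\tau^{\ell-1}$ on $C$ are $C' \oplus \tau^{\ell-1}C$ and $C' \oplus \tau C$,
  respectively. With $D = \tau C \oplus \tau^{\ell-1}C$ we get an exact sequence of
  complexes
  \begin{equation*}
     0 \longrightarrow C' \oplus C' \oplus D \longrightarrow C \oplus C
     \xrightarrow{\ \tau \oplus \tau^{\ell-1}\ } D \longrightarrow 0.
  \end{equation*}
  Its homology sequence gives $2b_i(C') + b_i(D) \leq 2b_i(C) + b_{i+1}(D)$ for all
  $i$. All these complexes vanish in large degrees, so descending induction on $r$
  yields $2\br(C') + b_r(D) \leq 2\br(C)$.
\end{proof}

\begin{proposition}\label{prop:smith}
  Let a finite $\ell$-group $\Theta$ act by automorphisms on a group $\Lambda$ of
  finite cohomological dimension. For every $(\Lambda\rtimes\Theta)$-set $S$ and all
  $r \geq 0$,
  \begin{equation*}
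     \br(\Lambda, \bbF_\ell[S]) \geq \br(\Lambda^\Theta, \bbF_\ell[S^\Theta]).
  \end{equation*}
\end{proposition}
\begin{proof}
  By (C) the group $\Lambda$ acts freely on a contractible finite dimensional space
  $E$. The product $Y = \prod_{t\in\Theta} E$ is again contractible and finite
  dimensional. Let $\gamma \in \Lambda$ and $s \in \Theta$ act on $Y$ by
  \begin{equation*}
     (\gamma y)_t = \up{t}\gamma\, y_t \quad\text{ and }\quad (sy)_t = y_{ts}.
  \end{equation*}
  Since $s(\gamma y) = \up{s}\gamma\,(sy)$, this is an action of
  $\Lambda\rtimes\Theta$. The subgroup $\Lambda$ acts freely, and $Y^\Theta$ is the
  diagonal copy of $E$, so it is contractible. Put
  \begin{equation*}
     Z = S \times Y, \qquad X = \Lambda\backslash Z, \qquad
     F = \Lambda^\Theta\backslash Z^\Theta
       = \Lambda^\Theta\backslash(S^\Theta\times Y^\Theta).
  \end{equation*}
  The complex $C(Y)$ is a free resolution of $\bbF_\ell$ over $\bbF_\ell[\Lambda]$, and
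  $C(X)$ is the complex of $\Lambda$-coinvariants of $\bbF_\ell[S]\otimes C(Y)$. Hence
  $H_*(X) = H_*(\Lambda,\bbF_\ell[S])$, and in the same way
  $H_*(F) = H_*(\Lambda^\Theta,\bbF_\ell[S^\Theta])$.

  The group $\Theta$ acts on $X$. We claim that the natural map $F \to X^\Theta$
  identifies $F$ with a union of connected components of $X^\Theta$. First, if $z$ and
  $\gamma z$ both lie in $Z^\Theta$, then $\gamma z = s(\gamma z) = \up{s}\gamma\, z$
  for all $s \in \Theta$. As $\Lambda$ acts freely, $\gamma \in \Lambda^\Theta$. So the
  map is injective. Second, take a simplex of $X^\Theta$ which has a vertex in $F$, and
  lift it to a simplex $z$ of $Z$ whose corresponding vertex $v$ lies in $Z^\Theta$.
  For $s \in \Theta$ there is $\gamma \in \Lambda$ with $sz = \gamma z$. Then
  $v = sv = \gamma v$, and so $\gamma = 1$. Thus $z \in Z^\Theta$, and the simplex lies
  in $F$. This proves the claim.

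  Now Lemma~\ref{lem:floyd} gives $\br(X) \geq \br(X^\Theta) \geq \br(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\Gamma_1$ act on $Q_n = \Gamma_1/\Gamma_n$ by left translations and let $\Theta$
  act by the induced automorphisms. This makes $Q_n$ a $(\Gamma_1\rtimes\Theta)$-set.
  Since $\Gamma_n$ is normal, every point of $Q_n^\Theta$ has stabilizer
  $\Gamma_n^\Theta$ in $\Gamma_1^\Theta$. So the $\Gamma_1^\Theta$-set $Q_n^\Theta$ is
  a disjoint union of
  \begin{equation*}
     m_n = \frac{|Q_n^\Theta|}{[\Gamma_1^\Theta:\Gamma_n^\Theta]} \geq 1
  \end{equation*}
  copies of $\Gamma_1^\Theta/\Gamma_n^\Theta$. Proposition~\ref{prop:smith} and
  Shapiro's lemma now give \eqref{eq:key}, that is,
  $\br(\Gamma_n) \geq m_n\,\br(\Gamma_n^\Theta)$. We have $m_n \geq m_n^\alpha$ and
  $[\Gamma^\Theta:\Gamma_n^\Theta] \geq [\Gamma_1^\Theta:\Gamma_n^\Theta]$, so the
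  hypothesis \eqref{eq:hyp} implies
  \begin{equation*}
     \br(\Gamma_n) \gg
     \Bigl(\frac{m_n\,[\Gamma_1^\Theta:\Gamma_n^\Theta]}{p^{(n-1)\lambda}}\Bigr)^\alpha
     = \Bigl(\frac{|Q_n^\Theta|}{p^{(n-1)\lambda}}\Bigr)^\alpha.
  \end{equation*}
  Because $\Gamma$ is dense in $G$, there is a $\Theta$-equivariant isomorphism
  $Q_n \cong U/P_n(U)$, and $[\Gamma:\Gamma_n] = [G:U]\,p^{(n-1)\dim(G)}$ by (A). The
  group $U^\Theta$ is open in $G^\Theta$ and thus has the same dimension.
  Lemma~\ref{lem:count} therefore yields
  \begin{equation*}
     \br(\Gamma_n) \gg p^{(n-1)(\dim(G^\Theta)-\lambda)\alpha}
     \gg [\Gamma:\Gamma_n]^{d\alpha}.
  \end{equation*}
  Finally, if $\Gamma^\Theta$ is finite, then the right hand side of \eqref{eq:hyp} is
  bounded, while for $r = 0$ the left hand side is at least $1$.
\end{proof}

\end{document}
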